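\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\F{{\mathbb F}}\def\Z{{\mathbb Z}}\def\P{{\mathbb P}}\def\G{{\mathbb G}}
\def\O{{\mathscr O}}\def\cA{{\mathscr A}}\def\cG{{\mathscr G}}
\def\cI{{\mathscr I}}\def\cJ{{\mathscr J}}\def\cM{{\mathscr M}}
\def\cN{{\mathscr N}}\def\cU{{\mathscr U}}
\def\Pic{\mathrm{Pic}}\def\NS{\mathrm{NS}}\def\Num{\mathrm{Num}}
\def\Br{\mathrm{Br}}\def\Hom{\mathrm{Hom}}\def\Ker{\mathrm{Ker}}
\def\sHom{{\mathscr H}\!om}\def\gr{\mathrm{gr}}\def\res{\mathrm{res}}
\def\dR{\mathrm{dR}}\def\et{{\mathrm{\acute{e}t}}}\def\tors{\mathrm{tors}}
\def\lra{\longrightarrow}\def\ot{\otimes}

\begin{document}
\title{Computing Picard groups of surfaces over $\F_q$\\ in time polynomial in $q$}
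\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the divisors predicted by the Tate conjecture on a surface of bounded
degree over $\F_q$ in deterministic time polynomial in $q$, whenever the conjecture holds.
The result is unconditional for K3 surfaces, abelian surfaces and products of curves.
It rests on an unconditional algorithm, based on Frobenius descent, which finds all
effective divisor classes of degree at most $B$ on a smooth projective variety of bounded
degree in time polynomial in $q$ and $B$.
\end{abstract}

\section{Introduction}
The problem of finding the curves on an algebraic surface goes back to the discovery of
the 27 lines on a cubic. Over a finite field, the number of independent curves is predicted
by the {\it Tate conjecture} \cite{T1}. For a smooth, projective, geometrically connected
surface $X$ over $\F_q$, it asserts that
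\begin{equation}\label{tate}
\operatorname{rank}\NS(X)=-\operatorname{ord}_{T=1/q}Z(X,T).
\end{equation}
It is known for abelian surfaces and products of curves \cite{T2}, and for K3 surfaces
\cite{NO,Ma,Ch,MP,KMP,IIK}.

\medskip

The right hand side of \eqref{tate} is found by counting points, but the count
does not tell us the equations of the curves. The general algorithm for $\NS(X)$, due to
Poonen, Testa and van Luijk \cite{PTvL}, obtains them by exhaustive search.
A search through the divisors of degree at most $B$ takes time exponential in $B$.
Moreover, $B$ must sometimes be as large as a power of $q$, even when the degree of $X$ is
fixed (Proposition \ref{lower}). The search then takes time exponential in a power of $q$.
Costa and Sert\"oz \cite[\S\S 1.4, 1.5]{CS} point out both the lack of a workable general
method for exhibiting divisors and the related difficulty of locating the lattice of
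algebraic classes among the $p$-adic Tate classes.

Some parts of the problem have been treated by other methods.
\begin{itemize}
\item Upper bounds for the Picard number come from $p$-adic cohomology
(Abbott, Kedlaya and Roe \cite{AKR}).
\item The numerically trivial part of the Picard scheme is computable
(Kweon and Venkatesh \cite{KV}).
\item Isogenies of elliptic curves, and correspondences between curves in characteristic
zero, can be recovered from power series (Couveignes \cite{Co}; Costa, Mascot, Sijsling
and Voight \cite{CMSV}).
\item Certain subvarieties of complex hypersurfaces can be recovered from their periods
(Movasati and Sert\"oz \cite{MS}).
\end{itemize}
To our knowledge, no method subexponential in $B$ was known for arbitrary surfaces over
finite fields, or even for arbitrary quartic surfaces.

\medskip

In this paper we give a method which is polynomial in $B$, in every characteristic and
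every dimension. Fix an integer $m$. A {\it variety of type $d$}, where $d\geq2$, is a smooth,
geometrically connected closed subscheme of $\P^m_{\F_q}$, given by linearly independent
forms of degree at most $d$ which define it as a scheme. To compute an effective divisor
means to compute forms which cut it out on the variety. Time is measured in bit operations.

\begin{thm}[Theorem \ref{list-thm}]\label{intro1}
There is a deterministic algorithm which, given a variety $X$ of type $d$ and dimension at
least $2$ over $\F_q$ and an integer $B\geq1$, computes one divisor from each linear
equivalence class of effective divisors of degree at most $B$ on $X$.
Its running time is $(qB)^{d^{O(1)}}$.
\end{thm}
\noindent
For surfaces, the Artin--Tate formula bounds the degrees of generators, and we obtain an
effective form of the Tate conjecture.

\begin{thm}[Theorem \ref{pic-thm}]\label{intro2}
There is a deterministic algorithm which, given a surface $X$ of type $d$ over $\F_q$
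satisfying \eqref{tate}, computes effective divisors generating $\Pic(X)$, their
intersection matrix, and the order of $\Br(X)$.
Its running time is $q^{d^{O(1)}}$.
\end{thm}
For fixed $d$ the time is polynomial in $q$. Apart from the value of the exponent this
is best possible, since the equations, written densely, can have size at least a power of $q$.
As consequences we compute, in time polynomial in $q$, the geometric Picard group of a K3
surface, the homomorphisms between two Jacobians, and the Mordell--Weil group of an
elliptic curve over $\F_q(t)$ with finite Tate--Shafarevich group, in any rank.
Our exponents are large, and we make no claim of practicality.

The proof of Theorem \ref{intro1} runs as follows. Let $Y\subset X$ be a smooth curve
section, and let $\widetilde Y$ be its inverse image under the $Q$-th power Frobenius.
If $Q$ exceeds a polynomial in $B$, an effective class of degree at most $B$ can be recovered
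from its restriction to $\widetilde Y$. The number of line bundles of a given degree on
$\widetilde Y$ is exponential in $Q$. However, the class modulo $Q$ of a line bundle which
extends to $X$ comes from the flat cohomology group $H^2(X,\mu_Q)$, whose order is only
polynomial in $Q$. We compute this group and the restriction map in time polynomial in $Q$,
by means of a finite subcomplex of a \v{C}ech--Amitsur complex. We then try all its elements.

Several ingredients have earlier sources. The idea of running through $p$-adic candidates
to logarithmic precision and testing each for algebraicity is that of Couveignes' isogeny
algorithm \cite{Co}. Descent along Frobenius was used for rational points by Voloch \cite{V}
and Buium--Voloch \cite{BV}. The recovery of a line bundle from a thickened ample section is a
quantitative form of Grothendieck's Lefschetz theory \cite{SGA2}. The descent complex is
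Amitsur's \cite{Am}, and our bound for flat cohomology uses Illusie's comparison with the
de Rham--Witt complex \cite{Il}.

\bigskip

In \S\ref{deg-sect} we recall the Artin--Tate formula and bound the degrees of generators.
In \S\ref{desc-sect} we bound and compute the flat cohomology group.
\S\ref{thick-sect} treats line bundles on $\widetilde Y$, and the algorithm is assembled in
\S\ref{alg-sect}. The applications to surfaces are in \S\ref{surf-sect}.
Appendix A collects the standard computational facts used throughout.

\section{Divisors of bounded degree}\label{deg-sect}
\subsection{Preliminaries}
Let $k=\F_q$ have characteristic $p$, and let $X$ be a variety of type $d$ and dimension
$n\geq2$ over $k$. Unless stated otherwise, implied constants depend only on $m$ and are
effective. Let $h$ be the hyperplane class. Put $\delta=h^n$, and $\deg L=L\cdot h^{n-1}$ for
$L\in\Pic(X)$.

By Lemma \ref{A1}, the degree $\delta$ and the Hodge numbers of $X$ are at most $d^{O(1)}$.
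Hence so are
\[
\beta:=\dim H^1_\dR(X/k)+\dim H^2_\dR(X/k),\qquad \gamma:=\sum_i\dim H^i(X,\O_X).
\]
The $\ell$-adic Betti numbers are the crystalline ones \cite{KM}, so they obey the same bound.
By Lemma \ref{A1} we can also fix a positive integer $R=d^{O(1)}$ with the following property.
If $Z$ is $X$ or a linear section of $X$, and $t\geq R$, then $\O_Z(t)$ has no higher
cohomology and all its sections are given by forms.

\begin{lem}\label{cone}
If $D$ is an effective divisor of degree at most $B$, then $\O_X(-D)(B)$ is globally
generated. In particular, $D$ is cut out on $X$ by forms of degree $B+R$.
\end{lem}
\begin{proof}
We may work over $\bar k$. Let $x\in X$, and let $\lambda_1,\ldots,\lambda_n$ be general
linear forms vanishing at $x$. Their zero scheme on $X$ is finite, is reduced at $x$, and
does not meet $D\setminus\{x\}$. Choose a linear form $\lambda_0$ with no zero on it.
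Then $\pi=(\lambda_0:\cdots:\lambda_n):X\to\P^n$ is finite, flat, and \'etale at $x$.
The norm $\pi_*D$ is a hypersurface of degree $\deg D$. The divisor $\pi^*\pi_*D-D$ is
effective. It does not contain $x$, because $\pi$ is \'etale at $x$ and the other points of
the fiber are not on $D$. Thus $\O_X(-D)(\deg D)$ has a section not vanishing at $x$.
\end{proof}

\subsection{Result of Tate and Milne}
In the rest of \S\ref{deg-sect} we assume $n=2$. Let $P_i(T)$ be the factor of $Z(X,T)$
attached to $H^i$, and write $P_2(T)=(1-qT)^rP^*(T)$ with $P^*(1/q)\neq0$. Let $\rho$ and
$\Delta$ be the rank and the discriminant of the lattice $\Num(X)=\NS(X)/\NS(X)_\tors$.
One always has $\rho\leq r$, and \eqref{tate} says that $\rho=r$.

\begin{thm}[\cite{T1}, \cite{Mi}; see \cite{LLR} for the statement including $p=2$]
If $\rho=r$, then $\Br(X)$ is finite and
\begin{equation}\label{AT}
P^*(1/q)=\frac{\#\Br(X)\cdot|\Delta|}{q^{\alpha}\,(\#\NS(X)_\tors)^2},
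\qquad \alpha=\chi(\O_X)-1+\dim\Pic^0_{X/k}.
\end{equation}
Conversely, if $\Br(X)$ is finite, then $\rho=r$.
\end{thm}

\subsection{Bounds on the degrees of generators}
\begin{prop}\label{gen}
There are positive integers $c=d^{O(1)}$ and $B_0=q^{d^{O(1)}}$ such that the following hold
for every surface $X$ of type $d$ over $\F_q$.
\begin{enumerate}
\item If $L$ is numerically trivial, then $L(c)$ is effective, of degree $c\delta\leq B_0$.
\item If $X$ satisfies \eqref{tate}, then the effective divisors of degree at most $B_0$
generate $\Pic(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\|x\|^2=2(x\cdot h)^2-\delta\,(x\cdot x)$ on $\Num(X)$. This is $\delta$ times the
intersection form with its sign reversed on $h^\perp$. By the Hodge index theorem it is a
positive definite integral form of determinant $\delta^\rho|\Delta|$, and
$|x\cdot y|\leq\|x\|\|y\|$. The canonical class $K_X$ has norm at most $d^{O(1)}$, since
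intersection numbers are expressed by Euler characteristics, which Lemma \ref{A1} bounds.

Let $\|L\|\leq\lambda$, where $\lambda$ is a positive integer. By Riemann--Roch,
\[
2\chi(L(t))=\delta t^2+t\,(2L-K_X)\cdot h+L\cdot(L-K_X)+2\chi(\O_X).
\]
For a suitable $c=d^{O(1)}$ and $t=c\lambda$, this is positive and $(K_X-L-th)\cdot h<0$.
The second inequality gives $H^2(X,L(t))=0$. Hence
\begin{equation}\label{eff}
L(c\lambda)\text{ is effective, of degree at most }(c+1)\delta\lambda.
\end{equation}
This gives 1, provided that $B_0\geq c\delta$.

By Lemma \ref{cone}, an effective divisor of degree $c\delta$ is determined by a subspace of
the space of forms of degree $c\delta+R$. There are at most $q^{d^{O(1)}}$ such subspaces.
This bounds the number of numerically trivial classes, and hence $\#\NS(X)_\tors$.
We have $\alpha\leq\gamma$, and $|P^*(1/q)|\leq2^{\deg P_2}$ by the Riemann hypothesis.
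Under \eqref{tate}, formula \eqref{AT} therefore gives $|\Delta|\leq q^{d^{O(1)}}$.

By Hermite's theorem, $\Num(X)$ has a basis $x_1,\ldots,x_\rho$ with
\[
\prod_i\|x_i\|^2\leq(4/3)^{\rho(\rho-1)/2}\delta^\rho|\Delta|.
\]
Each factor is a positive integer, so $\|x_i\|\leq q^{d^{O(1)}}$. The group $\Pic(X)$ is
generated by lifts of the $x_i$ and the numerically trivial classes. Since $h$ is effective,
2 follows by applying \eqref{eff} to these generators.
\end{proof}

\section{Frobenius descent and flat cohomology}\label{desc-sect}
\subsection{Setting and Notation}\label{set-sect}
We return to an arbitrary dimension $n\geq2$. Suppose that forms $s_0,\ldots,s_n$ over $k$
are given, subject to the following conditions.
\begin{description}
\item[A1] The forms $s_2,\ldots,s_n$ are linear, and they cut out a smooth curve $Y$ on $X$.
\item[A2] The forms $s_0,s_1$ have positive degree and no common zero on $Y$.
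\end{description}
The curve $Y$ is geometrically connected, of genus $g\leq d^{O(1)}$. By {\bf A2}, neither
$s_0$ nor $s_1$ vanishes identically on $Y$. The affine open sets $U_\alpha=\{s_\alpha\neq0\}$
cover $X$, and only $U_0$ and $U_1$ meet $Y$.

Let $Q>1$ be a power of $q$, and let $\Phi:X\to X$ be the $Q$-th power Frobenius. It is a
finite flat $k$-morphism. For $Z\in\{X,Y\}$ put $\widetilde Z=\Phi^{-1}(Z)$. Thus
$\widetilde X=X$, and $\widetilde Y$ is the Cohen--Macaulay curve defined by
$s_2^Q=\cdots=s_n^Q=0$.

A unit $f$ on $\widetilde Y\cap U_0\cap U_1$ defines a line bundle $\cM(f)$ on
$\widetilde Y$, whose sections are the pairs $(v_0,v_1)$ of functions on the two charts with
$v_1=fv_0$. We say that $f$ has {\it level at most $\lambda$} if both $f$ and $f^{-1}$ are
given in the form $u/(s_0s_1)^\lambda$, with $u$ a form. The level of a product is at most
the sum of the levels.

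\subsection{The Amitsur complex of Frobenius}
Let $Z\in\{X,Y\}$. We define sheaves on $Z$ by
\[
\cA=\Phi_*\O_{\widetilde Z},\qquad \cA_j=\cA^{\ot(j+1)},\qquad
\cJ_j=\Ker[\cA_j\to\cA],\qquad \cU_j=1+\cJ_j,
\]
where tensor products are over $\O_Z$ and the arrow is multiplication. In \'etale coordinates
$u_1,\ldots,u_n$ on $X$ we have $\cA=\O_Z[T_1,\ldots,T_n]/(T_i^Q-u_i)$. So locally
\[
\cA_j=\cA[\varepsilon_1,\ldots,\varepsilon_{jn}]/(\varepsilon_1^Q,\ldots,\varepsilon_{jn}^Q),
\qquad \cJ_j=(\varepsilon_1,\ldots,\varepsilon_{jn}).
\]
Thus $\cU_j$ is killed by $Q$. For $j\geq1$ the sheaves $\gr^i_j=\cJ_j^i/\cJ_j^{i+1}$ are
locally free over $\O_Z$, and they vanish for $i\geq jnQ$. Their formation commutes with
restriction from $X$ to $Y$.

The alternating product of the coface maps is a differential $\partial$ on
$\cA_\bullet^\times$. In degree $0$ it is $\partial f=f^{-1}\ot f$. The $\cU_j$ form a
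subcomplex, with $\cU_0=1$. Define
\[
S(Z):={\mathbb H}^2(Z_{\mathrm{Zar}},\cU_\bullet).
\]
This group is killed by $Q$, and there is a restriction map $\res:S(X)\to S(Y)$.
The map $\partial:\cA^\times\to\cU_1$ is a map of complexes $\cA^\times[-1]\to\cU_\bullet$.
Since $\Phi$ is a homeomorphism, it induces
\[
c_Z:\Pic(\widetilde Z)=H^1(Z,\cA^\times)\lra S(Z).
\]
By functoriality,
\begin{equation}\label{compat}
c_Y(L|_{\widetilde Y})=\res(c_X(L)),\qquad L\in\Pic(X).
\end{equation}

\begin{prop}\label{descent}
The kernel of $c_Y$ is $\Phi^*\Pic(Y)$, and $S(X)\cong H^1_\et(X,\G_m/\G_m^Q)$.
\end{prop}
\noindent
By the Kummer sequence the last group is the flat cohomology group $H^2(X,\mu_Q)$.
\begin{proof}
Each $\cU_j$ has a finite filtration with coherent graded pieces, so $S(Z)$ may be computed
in the \'etale topology. There $\cA_\bullet^\times$ is a resolution of $\O_Z^\times$.
Indeed, let $\Lambda$ be a strict henselization of $Z$. The stalk of the complex is the
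\v{C}ech complex of $\G_m$ for a finite flat cover of $\Lambda$. All the rings in it are
strictly henselian, so $\G_m$ has no higher flat cohomology on them. The stalk therefore
computes the flat cohomology of $\G_m$ on $\Lambda$, which is $\Lambda^\times$ in degree $0$.

Multiplication maps $\cA_\bullet^\times$ onto the constant cosimplicial sheaf $\cA^\times$,
with kernel $\cU_\bullet$. By the long exact sequence, the only cohomology sheaf of
$\cU_\bullet$ is in degree $1$, and $\partial$ identifies it with $\cA^\times/\O_Z^\times$.
Hence $S(Z)=H^1_\et(Z,\cA^\times/\O_Z^\times)$, and
\[
\Pic(Z)\overset{\Phi^*}{\lra}\Pic(\widetilde Z)\overset{c_Z}{\lra}S(Z)
\]
is exact. For $Z=X$, the map $\O_X^\times\to\cA^\times$ is the $Q$-th power map of $\G_m$.
\end{proof}

\subsection{Bounds on the order of $S(X)$}
Let $W$ be the Witt ring of $k$ and $\sigma$ its Frobenius. We write $l(M)$ for the length
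of a $W$-module.

\begin{lem}\label{semi}
Let $\iota,\varphi:M\to M'$ be maps of $W$-modules of finite length, with $\iota$ linear and
$\varphi$ $\sigma$-linear. If $l(\Ker\,\iota)\leq\gamma$, then $T=\Ker(\varphi-\iota)$ has
order at most $p^{l(M)}q^\gamma$.
\end{lem}
\begin{proof}
Write $q=p^a$. Let $\mu:W\ot_{\Z_p}T\to M$ be the natural map, and $P$ its kernel. Let
$\sigma$ act on $W\ot T$ through the first factor. Then $\iota\mu\sigma=\varphi\mu$, so $\mu$
embeds $\sigma P/(P\cap\sigma P)$ in $\Ker\,\iota$. Since $l(P)=l(\sigma P)$, we get
$l(P/(P\cap\sigma P))\leq\gamma$.

Put $P_i=P\cap\sigma P\cap\cdots\cap\sigma^iP$. Then $P_i/P_{i+1}$ embeds in
$\sigma^iP/(\sigma^iP\cap\sigma^{i+1}P)$, which has length at most $\gamma$. The module
$P_{a-1}$ is stable under $\sigma$. By Galois descent it is generated by elements of
$T\cap P=0$, so it is zero. Hence $l(P)\leq a\gamma$, and
$\log_p\#T=l(W\ot T)\leq l(M)+a\gamma$.
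\end{proof}

\begin{prop}\label{order}
$\#S(X)\leq Q^\beta q^{5\gamma}$.
\end{prop}
\begin{proof}
We use two results of Illusie. The complex $W\Omega_X^\bullet$ computes crystalline
cohomology \cite[II, 1.4]{Il}, and there is an exact sequence of \'etale pro-sheaves
\cite[I, 3.23 and 5.7.2]{Il}
\begin{equation}\label{illusie}
0\lra\G_m/\G_m^{p^\bullet}\overset{\mathrm{dlog}}{\lra}W_\bullet\Omega^1_X
\overset{F-1}{\lra}W_\bullet\Omega^1_X\lra0.
\end{equation}
Consider Nygaard's subcomplex $[VW\O_X\to W\Omega^1_X\to W\Omega^2_X\to\cdots]$. Its inclusion
$\iota$ into $W\Omega_X^\bullet$ has cokernel $\O_X$. There is also a $\sigma$-linear chain
map $\varphi$ to $W\Omega_X^\bullet$, equal to $V^{-1}$ in degree $0$ and to $p^{i-1}F$ in
degree $i\geq1$. By the geometric series, $\varphi-\iota$ is bijective in every degree other
than $1$. In degree $1$ it is $F-1$.

Take derived global sections and apply $\ot^L\Z/Q$. Let $M^i$ and $C^i$ be the resulting
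cohomology groups of the subcomplex and of $W\Omega_X^\bullet$. The \'etale sheaf $\G_m$ has
no $p$-torsion, so \eqref{illusie} and Proposition \ref{descent} give an exact sequence
\[
M^1\overset{\varphi-\iota}{\lra}C^1\lra S(X)\lra M^2\overset{\varphi-\iota}{\lra}C^2.
\]
Write $Q=p^\nu$ and $\beta_i=\dim H^i_\dR(X/k)$. Crystalline cohomology modulo $p$ is
de Rham cohomology, so $l(C^i)\leq\nu\beta_i$ by d\'evissage. Each cohomology group of
$R\Gamma(X,\O_X)\ot^L\Z/Q$ has length at most $\gamma$. Hence so do the kernel and cokernel
of $\iota:M^i\to C^i$, and $l(M^i)\leq\nu\beta_i+\gamma$.

By Lemma \ref{semi}, the kernel of $\varphi-\iota$ on $M^i$ has order at most
$Q^{\beta_i}q^{2\gamma}$. Since $\#C^1/\#M^1\leq q^\gamma$, its cokernel in degree $1$ has
order at most $Q^{\beta_1}q^{3\gamma}$. The exact sequence gives the assertion.
\end{proof}

\subsection{A finite complex for $S(Z)$}
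The sheaves $\cU_j$ have no higher cohomology on affine open sets. So $S(Z)$ is $H^2$ of the
total complex of the alternating \v{C}ech double complex
\begin{equation}\label{cech}
\Gamma(Z\cap U_I,\cU_j),\qquad U_I=\bigcap_{\alpha\in I}U_\alpha,\quad 1\leq j\leq3.
\end{equation}
Here $I$ runs over the nonempty subsets of $\{0,\ldots,n\}$ if $Z=X$, and of $\{0,1\}$ if
$Z=Y$. The total degree is $\#I-1+j$. These groups are infinite, and a uniform bound on the
order of poles would not define a subgroup. We let the allowed order grow with the power of
$\cJ_j$.

Let $D_I$ be the divisor of $s_I=\prod_{\alpha\in I}s_\alpha$ on $Z$. For an integer
$\kappa\geq1$ put
\[
\cJ_j\langle I\rangle:=\sum_{i\geq1}\cJ_j^i(i\kappa D_I)\subset\cJ_j\ot k(Z),\qquad
C_Z^{I,j}:=1+\Gamma(Z,\cJ_j\langle I\rangle).
\]
The sheaf $\cJ_j\langle I\rangle$ is nilpotent and closed under multiplication, so
$C_Z^{I,j}$ is a finite group. The coface maps are $\O_Z$-algebra homomorphisms which send
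$\cJ_j$ into $\cJ_{j+1}$. Hence the $C_Z^{I,j}$ form a double subcomplex $C_Z$ of
\eqref{cech}. Restriction maps $C_X$ to $C_Y$; it kills the components with
$I\not\subset\{0,1\}$.

\begin{lem}\label{finite}
Suppose that $\gr^i_j(t)$ has no higher cohomology on $Z$ for all $i\geq1$, $1\leq j\leq3$
and $t\geq\kappa$. Then the inclusion of $C_Z$ in \eqref{cech} is a quasi-isomorphism of
total complexes.
\end{lem}
\begin{proof}
It suffices to treat each $j$ separately. Filter both complexes by intersecting with
$1+\cJ_j^i$. The filtration of $\cJ_j$ by its powers splits locally, because the $\gr^i_j$ are
locally free. So the induced filtration of $\cJ_j\langle I\rangle$ has graded pieces
$\gr^i_j(i\kappa D_I)$. These have no $H^1$. Hence the $i$-th graded piece of the inclusion is
\begin{equation}\label{graded}
\bigoplus_I\Gamma(Z,\gr^i_j(i\kappa D_I))\lra\bigoplus_I\Gamma(Z\cap U_I,\gr^i_j).
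\end{equation}
The sheaves $\gr^i_j(i\kappa D_I)$, preceded by $\gr^i_j$, form the Koszul complex of the
sections $s_\alpha^{i\kappa}$. It is exact, since these sections have no common zero on $Z$.
It is thus an acyclic resolution of $\gr^i_j$ which maps to the \v{C}ech resolution.
Therefore \eqref{graded} is a quasi-isomorphism. The filtration is finite, so the lemma follows.
\end{proof}

\begin{prop}\label{compute}
Let $f_1,\ldots,f_b$ be units of level at most $\lambda$. One can compute presentations of
$S(X)$ and $S(Y)$, the map $\res$, and the classes $c_Y(\cM(f_i))$, in time polynomial in
$Q$, $d$, $\deg s_0$, $\deg s_1$, $b$ and $\lambda$.
\end{prop}
\begin{proof}
Let $A$ be the graded ring defined by the given equations of $X$. On $X$, the sheaf $\cA$ is
associated with the algebra $\bigoplus_tA_{Qt}$, on which $x_i$ acts as $x_i^Q$.
As a module it is generated by monomials with exponents less than $Q$. Its relations come
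from the equations of $X$ multiplied by monomials with exponents less than $Q$.
So $\cA$ has a presentation of polynomial size, in the sense of Appendix A, on both $X$ and
$Y$. By Lemma \ref{A1} the same holds for $\cA_j$ and $\cJ_j$ with $j\leq3$.

We obtain generators of $\cJ_j^i$ for $i\leq3nQ$ by multiplying repeatedly by the generators
of $\cJ_j$, discarding linearly dependent products each time. Their degrees grow linearly in
$i$, so their number stays polynomial. Thus the $\gr^i_j$ have polynomial size. By Lemma
\ref{A1} we can choose a polynomially bounded $\kappa\geq2\lambda$ for which Lemma
\ref{finite} applies to $X$ and to $Y$.

Multiplication by $s_I^{3nQ\kappa}$ identifies $\cJ_j\langle I\rangle$ with a twist of the
ideal $\sum_{i=1}^{3nQ} s_I^{(3nQ-i)\kappa}\cJ_j^i$, which has polynomial size. Lemma \ref{A1}
gives a basis of its global sections as explicit fractions. Products, coface maps, inclusions
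and restriction are expressed in these bases by linear algebra in polynomially bounded degree.
Lemma \ref{A2} then computes the complexes $C_X$ and $C_Y$, their cohomology, and $\res$.

Finally, with the appropriate sign convention, $c_Y(\cM(f))$ is the class of the cocycle whose
only nontrivial component is $\partial f=f^{-1}\ot f$, in position $I=\{0,1\}$, $j=1$.
If $f$ has level at most $\lambda$, then $f^{\pm1}\in\Gamma(Y,\cA(\lambda D_I))$. Hence
$\partial f-1\in\Gamma(Y,\cJ_1(2\lambda D_I))$, and this cocycle lies in $C_Y$.
\end{proof}

\section{Line bundles on the thickened curve}\label{thick-sect}
We assume {\bf A1} until the proof of Theorem \ref{list-thm}. Fix $B\geq1$, and put
\[
e=B+R,\qquad N=q^{g+1}dB.
\]
We call a quantity {\it small} if it is at most $N^{O(1)}$.

\subsection{Generators of $\Pic(\widetilde Y)$}
Let $\Sigma$ be the set of closed points of $Y$ of degree at most $g+1$. A curve over a finite
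field has a divisor of degree one, and every class of degree at least $g$ is effective.
Subtracting an effective divisor of degree $g$ from one of degree $g+1$, we get a divisor $E_1$
of degree one supported on $\Sigma$. Every line bundle of degree $\nu$ on $Y$ is then of the form
\begin{equation}\label{picY}
\O_Y(E+(\nu-g)E_1),\qquad E\text{ effective of degree }g.
\end{equation}
In particular $\Sigma$ generates $\Pic(Y)$. The set $\Sigma$ and the divisors $E$ can be listed
by brute force in time $N^{O(1)}$.

\begin{lem}\label{units}
Suppose that $Q$ is small. In time $N^{O(1)}$ one can compute forms $s_0,s_1$ of small degree
satisfying {\bf A2}, and a small number of units $f_1,\ldots,f_b$ of small level, such that
the $\cM(f_i)$ generate $\Pic(\widetilde Y)$. For each $y\in\Sigma$ one of these units,
denoted $f_y$, satisfies $\cM(f_y)|_Y\cong\O_Y(y)$. The others restrict to $1$ on $Y$.
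\end{lem}
\begin{proof}
A finite subscheme of $\P^m$ of length $l$ imposes independent conditions on forms of any
degree $t\geq l-1$. We may therefore choose the following forms, of small positive degree, by
linear algebra. The closed points involved are found with Berlekamp's factoring algorithm,
which is deterministic and polynomial in $q$ and the degree.
\begin{enumerate}
\item[(i)] A form $s_0$ whose restriction to $Y$ has a simple zero at each point of $\Sigma$.
Let $T\supset\Sigma$ be its zero set on $Y$.
\item[(ii)] Forms $w$ and $w_y$ $(y\in\Sigma)$ of the same degree, such that $w$ has no zero
in $T$, and $w_y|_Y$ has a simple zero at $y$ and no other zero in $T$.
\item[(iii)] A form $s_1$ with no zero in $T$, which vanishes at every zero of $w\prod_yw_y$
on $Y\setminus T$.
\end{enumerate}
Then {\bf A2} holds. The function $f_y=w_y/w$ is a unit on $\widetilde Y\cap U_0\cap U_1$, and
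its divisor on $Y\cap U_1$ is $y$. As $y\notin U_0$, we get $\cM(f_y)|_Y\cong\O_Y(y)$.
For a small $\lambda$ there is a form $u$ with $(s_0s_1)^\lambda=wu$ on $Y$. Then
$(s_0s_1)^{\lambda Q}=w^Qu^Q$ on $\widetilde Y$. The same argument applies to $w_y$, so $f_y$
has small level.

Let $\cI$ be the ideal of $Y$ in $\widetilde Y$, so that $\cI^{nQ}=0$. Put $t=nQ+R$. The
remaining units are
\begin{equation}\label{unip}
1+\frac{s_2^{i_2}\cdots s_n^{i_n}\,u}{(s_0s_1)^t},\qquad 1\leq i=i_2+\cdots+i_n<nQ,
\end{equation}
where $u$ runs over an $\F_p$-basis of the forms of degree $t\deg(s_0s_1)-i$. Their $Q$-th
powers are $1$, so they have level at most $Qt$.

By the choice of $R$, the sheaves $\O_Y(t\deg s_\alpha-i)$ for $\alpha=0,1$ have no $H^1$.
The Koszul sequence of $s_0^t,s_1^t$ then shows that the \v{C}ech classes $u/(s_0s_1)^t$
generate the group $H^1(Y,\O_Y(-i))$. The monomials of degree $i$ in $s_2,\ldots,s_n$ give a
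surjection from a sum of copies of $\O_Y(-i)$ to $\cI^i/\cI^{i+1}$, and on a curve it is
surjective on $H^1$. So the units \eqref{unip} with a given $i$ map to generators of
$H^1(\cI^i/\cI^{i+1})$. By the exact sequences
\[
H^1(1+\cI^{i+1})\lra H^1(1+\cI^i)\lra H^1(\cI^i/\cI^{i+1}),
\]
the units \eqref{unip} generate $H^1(1+\cI)$. This group maps onto the kernel of
$\Pic(\widetilde Y)\to\Pic(Y)$. Since $\Sigma$ generates $\Pic(Y)$, the proof is complete.
\end{proof}

\subsection{Recovering a divisor}
Let $f$ be a unit such that $H^0(\widetilde Y,\cM(f))\neq0$, and choose a nonzero section $v$.
Let $D(f)$ be the subscheme of $X$ cut out by all forms of degree $e$ whose restriction to
$\widetilde Y$ lies in the subspace
\[
v\cdot H^0(\widetilde Y,\cM(f^{-1})(e))\subset H^0(\widetilde Y,\O(e)).
\]

\begin{prop}\label{recover}
There is an integer $Q_0=(dB)^{O(1)}$ with the following property. Let $Q\geq Q_0$, let $D$ be
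an effective divisor of degree at most $B$, and suppose that
$\cM(f)\cong\O_X(D)|_{\widetilde Y}$. Then $D(f)$ is defined, and it is an effective divisor
linearly equivalent to $D$.
\end{prop}
\begin{proof}
Put $L=\O_X(D)$. By Lemma \ref{cone}, the ideal sheaf $L^{-1}$ is generated by forms of degree
$e$. Let $\cG$ be one of $L$, $L^{-1}(e)$ and $\O_X(e)$. By Lemma \ref{A1},
$\omega_X\ot\cG^{-1}$ has size $(dB)^{O(1)}$. The same lemma and Serre duality give
$Q_0=(dB)^{O(1)}$, independent of $D$, such that
\[
H^i(X,\cG(-t))=0\qquad(i<n,\ t\geq Q_0).
\]
The Koszul complex of $s_2^Q,\ldots,s_n^Q$ resolves $\cG|_{\widetilde Y}$. Its $j$-th term is a
sum of copies of $\cG(-jQ)$, where $0\leq j\leq n-1$. For $j\geq1$ this term has no cohomology
in degrees $j-1$ and $j$. Hence $H^0(X,\cG)\to H^0(\widetilde Y,\cG)$ is bijective.

Thus a nonzero section $v$ exists, and it extends to a section $\hat v$ of $L$. The forms
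defining $D(f)$ restrict on $X$ to exactly the space $\hat v\cdot H^0(X,L^{-1}(e))$. Since
$L^{-1}(e)$ is globally generated, $D(f)$ is the zero scheme of $\hat v$.
\end{proof}

\begin{lem}\label{test}
Suppose that $Q$, $\deg s_0$, $\deg s_1$ and the level of $f$ are small. In time $N^{O(1)}$
one can decide whether $D(f)$ is defined, compute it, and decide whether it is an effective
divisor of degree at most $B$. In the same time one can test two such divisors for linear
equivalence.
\end{lem}
\begin{proof}
Let $f$ have level at most $\lambda$, and let $(v_0,v_1)$ be a section of $\cM(f)(t)$. Then
$s_0^\lambda v_0=s_0^\lambda f^{-1}v_1$ is regular on both charts, and so is $s_1^\lambda v_1$.
Thus $s_\alpha^\lambda v_\alpha\in H^0(\widetilde Y,\O(t+\lambda\deg s_\alpha))$. Since
$s_0s_1$ is not a zero divisor on $\widetilde Y$, the condition $v_1=fv_0$ becomes a linear
equation between global sections after clearing denominators. This computes
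$H^0(\widetilde Y,\cM(f))$, likewise $H^0(\widetilde Y,\cM(f^{-1})(e))$, and hence $D(f)$.

An ideal sheaf $\cI\subset\O_X$ is invertible if and only if
$\cI\ot\sHom(\cI,\O_X)\to\O_X$ is surjective. The degree is read from the Hilbert polynomial.
Two divisors $D,D'$ of the same degree are linearly equivalent if and only if
$\Hom(\cI_D,\cI_{D'})\neq0$. Lemma \ref{A1} performs all these tests.
\end{proof}

\subsection{Computing divisor classes}\label{alg-sect}
\noindent{\bf (Situation)}.
We are given $X$, $B$, and linear forms satisfying {\bf A1}. Let $Q$ be the least power of $q$
greater than $Q_0$. Then $Q\leq qQ_0$ is small.

\medskip

\noindent{\bf Step 1}.
Compute $s_0,s_1$ and $f_1,\ldots,f_b$ by Lemma \ref{units}. Compute $S(X)$, $S(Y)$, $\res$ and
the classes $c_Y(\cM(f_i))$ by Proposition \ref{compute}.

\medskip

\noindent{\bf Step 2 (Line bundles modulo $Q$)}.
For each $\xi\in S(X)$, try to solve the linear system
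\[
\sum_{i=1}^b a_i\,c_Y(\cM(f_i))=\res(\xi),\qquad 0\leq a_i<Q.
\]
If it has no solution, discard $\xi$. Otherwise take one solution and put
$f_\xi=\prod_if_i^{a_i}$.

\medskip

\noindent{\bf Step 3 (The candidates)}.
For each remaining $\xi$, each effective divisor $E$ of degree $g$ on $Y$, and each integer
$\nu$ with
\begin{equation}\label{nu}
|\nu|\leq B+\sum_{y\in\Sigma}\deg y,
\end{equation}
write $E+(\nu-g)E_1=\sum_{y\in\Sigma}n_yy$ and form the unit
$f=f_\xi\prod_{y\in\Sigma}f_y^{Qn_y}$.

\medskip

\noindent{\bf Step 4 (The divisors)}.
For each such $f$, compute $D(f)$ if it is defined. Keep those which are effective divisors
of degree at most $B$, and output one from each linear equivalence class.

\begin{thm}\label{list-thm}
For a variety $X$ of type $d$ and dimension at least $2$, one can compute one divisor from each
linear equivalence class of effective divisors of degree at most $B$, in deterministic time
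\[
(qdB)^{O(g+\beta+\gamma)}\leq(qB)^{d^{O(1)}},
\]
where $g$ is the sectional genus of $X$.
\end{thm}
\begin{proof}
First suppose that {\bf A1} holds. By the tests in Step 4, the output consists of pairwise
inequivalent effective divisors of degree at most $B$. Conversely, let $L=\O_X(D)$ with $D$
effective of degree at most $B$, and put $\xi=c_X(L)$. The system in Step 2 is solvable, by
\eqref{compat}, Lemma \ref{units} and the fact that $Q$ kills $S(Y)$. By Proposition
\ref{descent},
\[
L|_{\widetilde Y}\cong\cM(f_\xi)\ot\Phi^*\cN
\]
for some $\cN\in\Pic(Y)$. Taking degrees on $Y$, and writing $a_y$ for the exponent of $f_y$
in $f_\xi$, we get
\[
\deg L=\sum_{y\in\Sigma}a_y\deg y+Q\deg\cN.
\]
So $\nu=\deg\cN$ satisfies \eqref{nu}. Write $\cN$ in the form \eqref{picY}. Since
$\Phi^*\O_Y(y)\cong\cM(f_y^Q)$, one of the units $f$ of Step 3 satisfies
$\cM(f)\cong L|_{\widetilde Y}$. By Proposition \ref{recover}, the class of $D$ occurs in
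the output.

Step 1 takes time $N^{O(1)}$. Each $\xi$ gives a small number of candidates, all of small
level, and costs time $N^{O(1)}$ by Lemmas \ref{A2} and \ref{test}. Including the pairwise
comparisons in Step 4, the total time is $(\#S(X))^2N^{O(1)}$. Proposition \ref{order} gives
the stated bound.

In general, Lemma \ref{A3} provides {\bf A1} over an extension $k'$ with
$\#k'\leq qd^{O(1)}$. We run the algorithm over $k'$ and descend as follows. Let $\tau$
generate $\mathrm{Gal}(k'/k)$. Discard each listed divisor $D'$ which is not linearly
equivalent to $\tau D'$. For the others, compute a rational function $u$ with
$\operatorname{div}(u)=\tau D'-D'$. Its norm lies in $k^\times$. The norm map
$k'^\times\to k^\times$ is surjective, so we can scale $u$ to have norm $1$. Then
$v\mapsto u\,\tau(v)$ defines a semilinear Galois action on $H^0(X_{k'},\O(D'))$.
By Hilbert's Theorem 90 it has a fixed vector $v\neq0$, which we find by linear algebra over
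$k$. The effective divisor $D'+\operatorname{div}(v)$ is $\tau$-invariant, so the forms of
degree $e$ vanishing on it have a basis over $k$. By Lemma \ref{A1} these computations take
time $(qdB)^{O(1)}$ for each $D'$. As $\Pic(X)\to\Pic(X_{k'})$ is injective, we obtain the
required list.
\end{proof}

\section{Picard groups of surfaces}\label{surf-sect}
\subsection{The general case}
\begin{thm}\label{pic-thm}
There is a deterministic algorithm which, given a surface $X$ of type $d$ over $\F_q$, stops
in time $q^{d^{O(1)}}$. If \eqref{tate} fails for $X$, it reports this. Otherwise it returns
effective divisors generating $\Pic(X)$, their intersection matrix, a basis of $\Num(X)$ in
terms of them, and the order of $\Br(X)$.
\end{thm}
\begin{proof}
The degrees of the numerator and denominator of $Z(X,T)$ are at most $d^{O(1)}$. So we obtain
$Z(X,T)$ by counting the points over $\F_{q^i}$ for $i\leq d^{O(1)}$ by brute force. Factoring
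it and sorting the factors by weight gives $P_1$, $P_2$ and $r$.

Apply Theorem \ref{list-thm} with the integer $B_0$ of Proposition \ref{gen}. Compute the
intersection numbers of the listed divisors by Lemma \ref{A1} and the formula
\[
D\cdot D'=\chi(\O_X)-\chi(\cI_D)-\chi(\cI_{D'})+\chi(\cI_D\ot\cI_{D'}).
\]
The rank of this matrix is at most $\rho\leq r$. By Proposition \ref{gen}, it equals $r$ if
and only if \eqref{tate} holds, and in that case the listed divisors generate $\Pic(X)$.
The lattice $\Num(X)$ is then the quotient of the free group on the list by the kernel of the
matrix. Integer linear algebra \cite{KB} gives a basis and $\Delta$.

By Proposition \ref{gen} and the Hodge index theorem, the map $L\mapsto L(c)$ is a bijection
from the numerically trivial classes to the listed classes with $\deg D=c\delta$ and
$D\cdot D=c^2\delta$. The number of these is therefore
$\#\Pic^0_{X/k}(k)\cdot\#\NS(X)_\tors$. Since $\#\Pic^0_{X/k}(k)=P_1(1)$ and
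$2\dim\Pic^0_{X/k}=\deg P_1$, formula \eqref{AT} now determines $\#\Br(X)$.
\end{proof}

\subsection{K3 surfaces}
\begin{cor}
For a K3 surface $X$ of type $d$ over $\F_q$, one can compute curves generating
$\Pic(X_{\overline\F_q})$, their intersection matrix, and the action of Frobenius, in
deterministic time $q^{d^{O(1)}}$. In particular, the time is $q^{O(1)}$ for smooth quartic
surfaces.
\end{cor}
\begin{proof}
The geometric Picard group is free of rank at most $22$, and Frobenius acts on it with finite
order. This order divides an absolute constant $a$. Since finite fields have trivial Brauer
group, the geometric Picard group equals $\Pic(X_{\F_{q^a}})$. The Tate conjecture holds for
K3 surfaces over all finite fields \cite{NO,Ma,Ch,MP,KMP,IIK}, so Theorem \ref{pic-thm}
gives generators. The class of a conjugate curve is determined by its intersection numbers
with the generators.
\end{proof}

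\subsection{Products of curves}
\begin{cor}
Let $C_1,C_2$ be curves of type $d$ over $\F_q$, with Jacobians $J_1,J_2$. One can compute
correspondences on $C_1\times C_2$ which generate $\Hom_{\F_q}(J_1,J_2)$, in deterministic
time $q^{d^{O(1)}}$.
\end{cor}
\begin{proof}
The Segre embedding makes $C_1\times C_2$ a surface of type $d$ in $\P^{m^2+2m}$. It satisfies
\eqref{tate} by \cite{T2}. Both curves have a divisor of degree one, so
$\Pic(C_1\times C_2)\to\Hom_{\F_q}(J_1,J_2)$ is surjective. Apply Theorem \ref{pic-thm}.
\end{proof}

Products of curves also show that a power of $q$ cannot be avoided.

\begin{prop}\label{lower}
For every $q$ there are elliptic curves $E,E'\subset\P^2$ over $\F_q$ with the following
property. Any set of effective divisors generating the Picard group of
$E\times E'\subset\P^8$ has a member of degree at least $q^{1/8}$. This member cannot be cut
out by forms of degree less than $q^{1/8}/18$.
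\end{prop}
\begin{proof}
There are $q$ values of the $j$-invariant and at most $4\sqrt q+1$ isogeny classes. So some
class contains at least $\sqrt q/5$ different $j$-invariants. Fix $E$ in this class. Over
$\overline\F_q$ it has at most $t^2$ finite subgroup schemes of order at most $t$. Hence there
is $E'$ in the class such that every isogeny $E\to E'$ has degree at least $q^{1/4}/\sqrt5$.

Some generator $D$ induces a nonzero homomorphism $\psi:E\to E'$. Let $(d_1,d_2)$ be its
bidegree. Effective divisors on an abelian surface are nef, so
$0\leq D\cdot D=2d_1d_2-2\deg\psi$. Therefore
$\deg D=3(d_1+d_2)\geq6\sqrt{\deg\psi}\geq q^{1/8}$. The last assertion holds because the
surface has degree $18$.
\end{proof}

\subsection{Elliptic curves over $\F_q(t)$}
\begin{cor}
Fix $d$. Let $E$ be an elliptic curve over $K=\F_q(t)$, given by a Weierstrass equation whose
coefficients are polynomials of degree at most $d$. If the Tate--Shafarevich group of $E$ is
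finite, then generators of $E(K)$ can be computed in deterministic time polynomial in $q$.
\end{cor}
\begin{proof}
These equations are parametrized by a scheme of finite type over $\Z$. Over the perfect
closure of the residue field at a generic point, resolution of surfaces gives a smooth
projective surface fibered over $\P^1$ with the given generic fiber. It spreads out over a
finite radicial cover of a nonempty open subset. Such a cover is bijective on points with
values in finite fields. By noetherian induction we get finitely many families, depending only
on $d$, from which a smooth projective model $X\to\P^1$ of every $E$ is obtained by
specialization. In particular the ambient dimension, the type of $X$, and the degrees of the
formulas identifying its generic fiber with $E$ are bounded in terms of $d$.

The finiteness of the Tate--Shafarevich group is equivalent to \eqref{tate} for $X$
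\cite[Lecture 3]{U}. So Theorem \ref{pic-thm} gives generators of $\Pic(X)$. The composite
$\Pic(X)\to\Pic(E)\to E(K)$ is surjective. It sends $D$ to the point $P$ for which
$(P)\sim D|_E-(\deg(D|_E)-1)(O)$. Finding $P$ amounts to computing a one-dimensional
Riemann--Roch space on $E$. This is a linear system over $\F_q(t)$ whose size and degrees are
polynomial in the degree of the equations of $D$, hence polynomial in $q$.
\end{proof}

\section{Appendix A: Computations with sheaves and finite groups}
A finitely generated graded module over $k[x_0,\ldots,x_m]$, or its associated sheaf, has
{\it size at most $s$} (where $s\geq2$) if it is given as the cokernel of a map of graded free
modules of rank at most $s$, with all twists between $-s$ and $s$. Homomorphisms are given
by their values on generators. It matters below that $m$ is fixed.

\begin{lem}\label{A1}
Consider graded modules of size at most $s$.
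\begin{enumerate}
\item Kernels, images, cokernels, tensor products and modules of homomorphisms have size
$s^{O(1)}$, and can be computed in time $(s\log q)^{O(1)}$.
\item Let $\cG$ be the sheaf associated with such a module $M$. There is an effective
$t_0=s^{O(1)}$ such that, for $t\geq t_0$, the map $M_t\to H^0(\cG(t))$ is bijective and
$\cG(t)$ has no higher cohomology.
\item The spaces $H^i(\cG)$ have dimension at most $s^{O(1)}$. Explicit bases, and the Hilbert
polynomial of $\cG$, can be computed in time $(s\log q)^{O(1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Hermann's bound (\cite{He}, \cite[\S 3]{As}): the module of solutions of $a$ homogeneous
linear equations over $k[x_0,\ldots,x_m]$, with coefficients of degree at most $t\geq1$, is
generated in degree at most $(2at)^{2^{m+1}}$. Syzygies are therefore computed by linear
algebra over $k$ of polynomial size. Each operation in 1 needs a bounded number of syzygy
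computations.

By Hilbert's syzygy theorem, a bounded number of such computations also gives a finite free
resolution of $M$, with ranks and twists bounded by $s^{O(1)}$. This yields 2 and the Hilbert
polynomial. For $t\geq\max(t_0,1)$, the Koszul complex of $x_0^t,\ldots,x_m^t$ is an acyclic
resolution of $\cG$. So $H^*(\cG)$ is computed by the finite \v{C}ech complex with terms
$M_{t\#I}/\prod_{i\in I}x_i^t$. This proves 3.
\end{proof}

\begin{lem}\label{A2}
Let $\mathfrak a$ be a nilpotent commutative $\F_p$-algebra without unit, of dimension $s$,
given by structure constants. In time $(ps)^{O(1)}$ one can compute a presentation of the
abelian group $1+\mathfrak a$, and express a given element in terms of its generators.
For complexes of such groups with computable differentials, one can compute cohomology groups
and induced maps, and solve linear equations in them, in polynomial time.
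\end{lem}
\begin{proof}
Refining the filtration by powers, choose a basis $v_1,\ldots,v_s$ such that the spans
$\mathfrak a_i=\langle v_i,\ldots,v_s\rangle$ satisfy
$\mathfrak a\,\mathfrak a_i\subset\mathfrak a_{i+1}$. Then
$(1+\mathfrak a_i)/(1+\mathfrak a_{i+1})\cong\Z/p$ is generated by $1+v_i$. Every element is
uniquely a product $\prod_i(1+v_i)^{a_i}$ with $0\leq a_i<p$, and the $a_i$ are found one after
another. The expressions for the $(1+v_i)^p$ are defining relations. Homomorphisms thus become
integer matrices, and the remaining tasks are done by the Smith normal form \cite{KB}.
\end{proof}

\begin{lem}\label{A3}
Let $X$ be a variety of type $d$ and dimension $n\geq2$. In time $(qd)^{O(1)}$ one can find an
extension $k'/k$ with $\#k'\leq qd^{O(1)}$, and $n-1$ linear forms over $k'$ which cut out a
smooth curve on $X_{k'}$.
\end{lem}
\begin{proof}
The dual variety of $X$ is a proper subvariety of the dual projective space. By B\'ezout's
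theorem it has degree at most $d^{O(1)}$, so it lies in a hypersurface of at most that degree.
A nonzero form of degree less than $\#k'$ does not vanish on all of $k'^{\,m+1}$. Hence there
is a smooth hyperplane section over $k'$ once $\#k'$ exceeds $d^{O(1)}$. The section is again
of type $d$, so we can repeat the argument. The field and the hyperplanes are found by
exhaustive search, using the Jacobian criterion and Lemma \ref{A1}.
\end{proof}

\end{document}
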